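# Random Walks with Long-Range Repulsion: Kolmogorov's Helices and Superdiffusivity in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk with $n$ steps in $\mathbb R^d$ whose points repel each other through a potential decaying like $\|x\|^{-\lambda}$. For $2<\lambda<4$ and Gaussian steps, mesoscopic pieces of the path converge in the Gromov–Hausdorff sense, as $d,n\to\infty$, to Kolmogorov's helix of index $2/\lambda$, with an explicit scale factor. The proof determines the asymptotics of the solutions of des Cloizeaux's self-consistent equation. For unit steps in any fixed dimension $d>\lambda$, the diameter of the path is at least $n^{2/\lambda-o(1)}$ at every strength of the repulsion. This is the lower bound in the prediction of Bouchaud, Mézard, Parisi and Yedidia, in its whole range. In particular, the three-dimensional walk is superdiffusive for $2<\lambda<3$.

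## 1. Introduction

This paper concerns the shape of a long random path in $\mathbb R^d$, viewed as a metric space. For independent steps with finite variance, Kabluchko and Marynych [9] found that the shape becomes deterministic as the dimension grows. The limit is the Wiener spiral, the interval $[0,1]$ with the metric $|t-s|^{1/2}$. What takes its place when distant parts of the path interact?

The Wiener spiral belongs to a family of self-similar curves in Hilbert space described by Kolmogorov [11]. For $\nu\in(0,1)$, the *helix* $\mathbb W_\nu$ is the interval $[0,1]$ with the metric $|t-s|^\nu$. It is realized by fractional Brownian motion, regarded as a curve in $L^2$. We shall see that every helix with $\nu>1/2$ arises from the standard model of a polymer with long-range repulsion.

Fix $\lambda>2$ and $\beta>0$, and put
$$
p=\lambda/2,\qquad \nu=2/\lambda,\qquad v(s)=(1+s)^{-p}.
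$$
The *energy* of a path $S=(S_0,\dots,S_n)$ is
$$
H(S)=\sum_{0\le i<j\le n}V_{ij},\qquad V_{ij}=v(\|S_j-S_i\|^2).
$$
Let $\mathbb P$ be the law of a random walk with $S_0=0$ and i.i.d. steps $X_1,\dots,X_n$. The *polymer measure* is
$$
\mathbb Q(dS)=Z_n^{-1}e^{-\beta dH(S)}\,\mathbb P(dS).
$$
The factor $d$ keeps energy and entropy comparable as $d\to\infty$. We use two step laws:

* **Model 1:** $X_1$ is centered Gaussian with covariance matrix $I_d/d$.
* **Model 2:** $X_1$ is uniform on the unit sphere.

Bouchaud, Mézard, Parisi and Yedidia [2] predicted that such a polymer has size $n^{2/\lambda}$ when $2<\lambda<4$ and $\lambda<d$. The difficulty is that the total energy is of order $n$, whereas the part of it that determines the size should be of order one. A direct comparison with stretched paths gives only the lower bound $cn^{1/\lambda}$, which is smaller than $\sqrt n$.

Section 2 states the high-dimensional results and Section 3 those in fixed dimension. Their proofs, which are independent of each other, occupy Sections 4 and 5. Remark 3.3 says what is left open, and Remark 3.4 discusses earlier work.

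## 2. Convergence to Kolmogorov's helix

In this section we consider Model 1 with $2<\lambda<4$, so that $1<p<2$ and $1/2<\nu<1$. Define
$$
\kappa=\left(\frac{\pi\beta\lambda\,|\tan\pi\nu|}{1+2\nu}\right)^{1/\lambda}.
$$

### 2.1. Gromov–Hausdorff convergence

We observe $m$ consecutive steps, starting at a time $a$ which is uniform on $\{0,\dots,n-m\}$ and independent of the path. The joint law is again denoted by $\mathbb Q$. Give the set
$$
\mathbb M_d=\frac{1}{\kappa m^{\nu}}\{S_a,S_{a+1},\dots,S_{a+m}\}
$$
the Euclidean metric, and write $d_{GH}$ for the Gromov–Hausdorff distance.

**Theorem 2.1.** *Let $m=m(d)$ and $n=n(d)\ge m$ satisfy $m\to\infty$, $m/d\to0$ and $m\log n/n\to0$. Then, for every $\varepsilon>0$,*
$$
\lim_{d\to\infty}\mathbb Q\big[d_{GH}(\mathbb M_d,\mathbb W_{2/\lambda})>\varepsilon\big]=0.
$$

No upper bound on $n$ is imposed. By [9, Section 2.3], the convergence also holds in the Hausdorff distance up to isometry, and it passes to closed convex hulls.

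### 2.2. The self-consistent equation

Let $F_\ell(k)=(1-\cos k\ell)/(1-\cos k)$, with $F_\ell(0)=\ell^2$. By a *solution of des Cloizeaux's equation* we mean a positive sequence $(G_\ell)_{\ell\ge1}$ such that
$$
G_\ell=\frac1\pi\int_0^\pi\frac{F_\ell(k)}{\sigma(k)}\,dk,\qquad 
\sigma(k)=1-\sum_{\ell\ge1}w_\ell F_\ell(k),\qquad 
w_\ell=\frac{\beta\lambda}{(1+G_\ell)^{p+1}},
\tag{2.1}
$$
and $\sigma(0)\ge0$. Since $F_\ell\le\ell^2$, strictly for $\ell\ge2$ and $k\in(0,\pi]$, the function $\sigma$ is then continuous, and positive on $(0,\pi]$.

**Theorem 2.2.** *Equation (2.1) has a solution. Every solution satisfies $G_\ell\sim\kappa^2\ell^{4/\lambda}$ as $\ell\to\infty$.*

A solution describes all distances in the observed piece simultaneously, with small relative error.

**Theorem 2.3.** *Fix a solution of (2.1). There is $C<\infty$ such that, for all $d\ge4$, $1\le m\le n/2$ and $\varepsilon\in(0,1)$,*
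$$
\mathbb Q\left[\max_{a\le i<j\le a+m}\left|\frac{\|S_j-S_i\|}{\sqrt{G_{j-i}}}-1\right|>\varepsilon\right]\le \frac{Cm}{\varepsilon^{2+\lambda}}\left(\frac1d+\frac{\log n}{n}\right).
$$

## 3. Swelling in fixed dimension

We now consider Model 2, with $d\ge3$, $\lambda\in(2,d)$ and $\beta>0$ fixed.

**Theorem 3.1.** *For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$, the following holds with $\mathbb Q$-probability at least $1-\exp(-n^c)$:*
$$
\#\{i:\|S_i-x\|\le r\}\le n^\varepsilon r^{\lambda/2}\qquad\text{for all }x\in\mathbb R^d,\ r\ge1.
$$
*On this event,*
$$
\operatorname{diam}\{S_i,\dots,S_j\}\ge n^{-\varepsilon}(j-i)^{2/\lambda}\qquad\text{for all }0\le i<j\le n.
$$

Thus both the diameter and the radius of gyration are at least $n^{2/\lambda-o(1)}$. For $d=3$ the exponent exceeds $2/3$, however small $\beta$ is.

The method also gives a bound of Hammersley–Welsh type in which $\sqrt n$ is replaced by $n^{o(1)}$.

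**Theorem 3.2.** *There is $\mu>0$ such that $\mu^n\le Z_n\le\mu^n\exp(n^\varepsilon)$ for every $\varepsilon>0$ and all large $n$.*

**Remark 3.3.** We do not prove the upper bound matching Theorem 3.1 in fixed dimension, and that theorem does not bound the end-to-end distance $\|S_n\|$ from below. Theorem 2.1 is two-sided, but it covers only pieces of length $o(d)$.

**Remark 3.4 (Bibliographic comments).** The results of [9] have been extended to heavy-tailed steps [10] and to multiple and set-indexed sums [8]. The summands there are independent.

The Gaussian variational method behind (2.1) is due to des Cloizeaux [3]. The exponent $2/\lambda$ and the formal power-law solution come from the physics literature; see [2, 15], and [17] for the Coulomb potential. A large-$d$ treatment is given in [6]. These works are not rigorous.

Li and Mueller [12] proved that three-dimensional Brownian motion with Coulomb repulsion, $\lambda=1$, is extended up to logarithms. Schmidt and Sellke [18] proved superdiffusivity for polynomial interactions that grow in space and decay in time, using correlation inequalities. Ben Arous and Kivimae [1] computed high-dimensional wandering exponents for a polymer in a random potential.

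Unfolding a path by reflections goes back to Hammersley and Welsh [7]; see [5] for the unfolding of zigzags and [13] for a recent planar improvement of their bound. We also borrow pivot moves [14] and the $h$-extrema of Neveu and Pitman [16]. The monotone quantity in Section 4.3 was suggested by the multiplier method of control theory [20], and its concavity step is of the kind used in [4].

## 4. Proofs: Convergence to the helix

Constants $c,C>0$ in this section do not depend on $d$, $m$ or $n$. We write $f\asymp g$ if $cf\le g\le Cf$.

### 4.1. Existence of a solution

For a finite measure $\eta$ on $[0,\pi]$, let $f$ be the density of its absolutely continuous part with respect to $dk/\pi$. Put $G_\ell=\int F_\ell\,d\eta$ and
$$
\mathcal F(\eta)=\eta([0,\pi])-\frac1\pi\int_0^\pi\log f\,dk+2\beta\sum_{\ell\ge1}v(G_\ell).
$$
This is finite at $\eta=dk/\pi$, where $G_\ell=\ell$. It is weakly lower semicontinuous, by Fatou's lemma and the weak upper semicontinuity of $\int\log f$ [19, Section 2.3]. By Jensen's inequality, the total mass is bounded on its sublevel sets. Hence there is a minimizer $\eta$.

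Adding a small atom at $k$ gives $\sigma(k)\ge0$, by monotone convergence. Varying $\eta$ to $(1+th)\eta$, with $h$ bounded and measurable, gives $\sigma\,d\eta=dk/\pi$. It remains to exclude an atom at $0$. We use the elementary estimate
$$
\ell^2-F_\ell(k)\asymp\ell^2\min(1,k^2\ell^2),\qquad \ell\ge2,\ k\in[0,\pi].
\tag{4.1}
$$
An atom would force $\sigma(0)=0$ and $G_\ell\ge c\ell^2$. Then $\sigma(k)\le Ck\sum_\ell\ell^{1-2p}\le Ck$, contradicting the integrability of $1/\sigma$. Thus (2.1) holds.

### 4.2. Two-sided bounds

**Lemma 4.1.** *Every solution satisfies $\sigma(0)=0$, $G_\ell\asymp\ell^{2\nu}$ and $\sigma(k)\asymp k^{2\nu-1}$.*

*Proof.* If $\sigma(0)>0$, then $G_\ell\le C\ell$ and $\sum\ell^2w_\ell=\infty$, because $p<2$. Hence $\sigma(0)=0$. By (4.1), $\sigma(k)\asymp T(1/k)$, where
$$
T(L)=\sum_{\ell\ge2}\ell^2w_\ell\min(1,\ell^2/L^2).
$$
For $L\ge1$ define
$$
A(L)=\int_L^\infty\frac{dy}{y^2T(y)},\qquad \alpha(L)=\frac1{LT(L)A(L)},\qquad e(L)=L^{2-2p}A(L)^{-p}.
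$$
The integral is finite because $G_1<\infty$. As $T$ is nonincreasing, $0<\alpha\le1$. Also $\alpha=-LA'/A$. Therefore $A$ decreases, $LA(L)$ is nondecreasing, and
$$
Le'(L)/e(L)=2-2p+p\,\alpha(L).
\tag{4.2}
$$
Split the integral in (2.1) at $k=1/\ell$. The first part is comparable to $\ell^2A(\ell)$, and the second is at most $C\ell/T(\ell)\le C\ell^2A(\ell)$. Consequently
$$
G_\ell\asymp\ell^2A(\ell),\qquad w_\ell\asymp\frac{e(\ell)}{\ell^4A(\ell)}.
$$
It suffices to show that $e\asymp1$ and $\alpha\asymp1$.

*Upper bound on $e$.* The terms with $L\le\ell\le2L$ give $T(L)\ge ce(L)/(LA(L))$, that is, $\alpha\le C/e$. By (4.2), $e$ decreases wherever it is large. So $e\le C$, and $G_\ell\ge c\ell^{2\nu}$.

*Lower bound on $\alpha$.* Write $T=T_-+T_+$, according as $\ell\le L$ or $\ell>L$. With $\bar e(L)=L^{-1}\sum_{\ell\le L}e(\ell)$,
$$
T_-(L)\le\frac{C\bar e(L)}{LA(L)}.
\tag{4.3}
$$
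Put $M=LA(L)$. For $\ell>L$ we have $G_\ell\ge c\max(M\ell,\ell^{2\nu})$. Splitting at $\ell_*=M^{1/(2\nu-1)}$ gives
$$
T_+(L)\le CM^{-p-1}\sum_{\ell\le\ell_*}\ell^{1-p}+C\sum_{\ell>\ell_*}\ell^{-2\nu}\le C/M.
$$
Hence $\alpha\ge c_0>0$.

*Lower bound on $e$.* If $\inf e=0$, there are $L_j\to\infty$ with $e(L_j)\to0$ and $e'(L_j)\le0$. By (4.2), $e(xL_j)\to0$ locally uniformly in $x>0$. Since $e$ is bounded, $\bar e(KL_j)\to0$ for each $K>1$. By (4.3),
$$
0\le T(L)-T(KL)\le K^2T_-(KL)\le CK^2\bar e(KL)\,T(L),
$$
so $T(KL_j)/T(L_j)\to1$. Moreover,
$$
(1-K^{-c_0})A(L)\le A(L)-A(KL)\le\frac1{LT(KL)}.
$$
As $K$ is arbitrary, $\alpha(L_j)\to1$. The right side of (4.2) then tends to $2-p>0$ along $L_j$, a contradiction. $\square$

### 4.3. A Liouville theorem

Let $\varphi(u)=1-\cos u$ and $\psi(u)=u^2/2-1+\cos u$.

**Proposition 4.2.** *Let $g$ be continuous on $(0,\infty)$, with $g(x)\asymp x^{2\nu}$. Suppose that*
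$$
g(x)=\frac1\pi\int_0^\infty\frac{\varphi(x\xi)}{q(\xi)}\,d\xi,\qquad q(\xi)=\beta\lambda\int_0^\infty\frac{\psi(x\xi)}{g(x)^{p+1}}\,dx.
\tag{4.4}
$$
*Then $g(x)=\kappa^2x^{2\nu}$.*

*Proof.* Put
$$
U(t)=e^{-2\nu t}g(e^t),\qquad Y(t)=\frac{e^{-(1+2\nu)t}}{q(e^{-t})},\qquad \Phi=U^{-p-1}.
$$
These functions are bounded away from $0$ and $\infty$. With $K_1(r)=e^{-2\nu r}\varphi(e^r)$ and $K_2(r)=e^{-(1+2\nu)r}\psi(e^r)$, the system becomes
$$
U=\frac1\pi K_1*Y,\qquad \frac1{Y(t)}=\beta\lambda\int_{\mathbb R}K_2(r)\Phi(t+r)\,dr.
\tag{4.5}
$$
The functions $K_1,K_1',K_2,K_2',K_2''$ decay exponentially at $\pm\infty$, and $K_1''$ does so at $-\infty$. For $r\ge0$ and $|\tau|\le1$,
$$
|K_1'(r+\tau)-K_1'(r)|\le Ce^{(1-2\nu)r}\min(1,|\tau|e^r).
$$
It follows that $U'$ is bounded and Hölder continuous of order $2\nu-1$, and that $\zeta=-\log Y$ has two bounded continuous derivatives.

*Step 1: an identity between the kernels.* Define
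$$
N(\tau)=\frac{e^{(2\nu-1)\tau}}{1-e^{2\tau}},\qquad \mathcal TF(t)=\frac2\pi\,\mathrm{p.v.}\!\int_{\mathbb R}F(t+\tau)N(\tau)\,d\tau.
$$
The kernel $N$ decays exponentially and equals $-1/(2\tau)+O(1)$ near $0$. The classical formula $\mathrm{p.v.}\int_0^\infty h^{s-1}(1-h^2)^{-1}dh=\frac\pi2\cot\frac{\pi s}2$ gives $\mathcal T1=|\tan\pi\nu|$. The decisive property of $N$ is
$$
N'(\tau)=e^{(2\nu-1)\tau}\,\frac{(2\nu-1)+(3-2\nu)e^{2\tau}}{(1-e^{2\tau})^2}>0,\qquad\tau\ne0.
\tag{4.6}
$$

For $u>0$ we have $\int_0^\infty\varphi(uh)h^{-2}dh=\frac\pi2u$ and $\mathrm{p.v.}\int_0^\infty\varphi(uh)(1-h^2)^{-1}dh=-\frac\pi2\sin u$. Adding these,
$$
\psi'(u)=u-\sin u=\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\varphi(uh)}{h^2(1-h^2)}\,dh.
$$
In logarithmic variables this reads
$$
K_2'+(1+2\nu)K_2=\mathcal TK_1.
\tag{4.7}
$$
Since $\|K_1(\cdot+\tau)-K_1\|_{L^1}\le C|\tau|$, Fubini's theorem lets us convolve (4.7) with bounded functions. Convolving with $1$ gives $(1+2\nu)\int K_2=|\tan\pi\nu|\int K_1$. Therefore (4.5) has exactly one positive constant solution, and for it $U=\kappa^2$.

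Put $R=K_2''+(1+2\nu)K_2'$. From (4.5) and (4.7),
$$
\pi(\mathcal TU)'=R*Y,\qquad 
\zeta''+(\zeta')^2-(1+2\nu)\zeta'=\beta\lambda\,Y(t)\int R(r)\Phi(t+r)\,dr.
\tag{4.8}
$$

*Step 2: a monotone quantity.* If $F$ is bounded and $F'$ is bounded and Hölder continuous, integration by parts gives
$$
(\mathcal TF)'(t)=-\frac2\pi\,\mathrm{p.v.}\!\int\big(F(t+\tau)-F(t)\big)N'(\tau)\,d\tau;
$$
the two boundary terms at $0$ cancel. The function $\Psi(u)=-u^{-p}/p$ is concave, and $\Psi'(U)=\Phi$. By (4.6),
$$
(\mathcal T\Psi(U))'\ge\Phi\,(\mathcal TU)'.
\tag{4.9}
$$
Now set
$$
J(t)=\int R(r)\int_{t-r}^t\Phi(s+r)Y(s)\,ds\,dr,\qquad 
\mathcal M=\pi\mathcal T\Psi(U)+J-\frac{\zeta'-(1+2\nu)\zeta}{\beta\lambda}.
$$
Both functions are bounded, and
$$
J'(t)=Y(t)\int R(r)\Phi(t+r)\,dr-\Phi(t)\,(R*Y)(t).
$$
Combining this with (4.8) and (4.9) yields
$$
\mathcal M'\ge(\zeta')^2/(\beta\lambda).
\tag{4.10}
$$

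*Step 3: conclusion.* By (4.10), $\zeta'\in L^2(\mathbb R)$. Since $\zeta''$ is bounded, $\zeta'\to0$ at $\pm\infty$. So every sequence $t_j\to\pm\infty$ has a subsequence along which $Y(t_j+\cdot)$, and hence $U(t_j+\cdot)$, converges locally uniformly to a constant. The limit solves (4.5), so it is the constant solution of Step 1.

By dominated convergence, $\mathcal M$ has the same limit at both ends of the line. Then (4.10) forces $\zeta'\equiv0$, and $U\equiv\kappa^2$. $\square$

### 4.4. Proof of Theorem 2.2

Existence was shown in Section 4.1. The number $\sqrt{G_\ell}$ is the norm of $\sum_{j<\ell}e^{ijk}$ in $L^2(dk/(\pi\sigma))$. By the triangle inequality and Lemma 4.1,
$$
|\sqrt{G_\ell}-\sqrt{G_{\ell'}}|\le C|\ell-\ell'|^\nu.
\tag{4.11}
$$
Thus every sequence of integers $L\to\infty$ has a subsequence along which $L^{-2\nu}G_{\lceil Lx\rceil}$ converges locally uniformly to a continuous $g(x)\asymp x^{2\nu}$.

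Write $\sigma(k)=\sum_\ell w_\ell(\ell^2-F_\ell(k))$. Then $L^{2\nu-1}\sigma(\xi/L)$ is a Riemann sum in $x=\ell/L$, dominated by $Cx^{-2\nu}\min(1,\xi^2x^2)$. It converges to $2q(\xi)/\xi^2$, with $q$ as in (4.4).

Next substitute $k=\xi/L$ in the integral in (2.1). For fixed $x$, the rescaled integrand is dominated by $C\min(1,\xi^{-2})\xi^{1-2\nu}$. Hence $g$ solves (4.4). Proposition 4.2 gives $g(1)=\kappa^2$ for every such subsequence. $\square$

### 4.5. Proofs of Theorems 2.3 and 2.1

Subtract from $v$ its tangent line at $G_\ell$:
$$
b_\ell(s)=v(s)-v(G_\ell)-v'(G_\ell)(s-G_\ell),\qquad 
\mathcal B=\beta d\sum_{i<j}b_{j-i}(\|S_j-S_i\|^2).
$$
The second derivative of $u\mapsto b_\ell(uG_\ell)$ is positive, at most $C\ell^{-2}u^{-p-2}$, and at least $c\ell^{-2}$ on $[0,2]$. Therefore
$$
c\ell^{-2}(\sqrt u-1)^2\le b_\ell(uG_\ell)\le C\ell^{-2}\big(u^{-p}-1+p(u-1)\big).
\tag{4.12}
$$

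Define symmetric $n\times n$ matrices $\Omega$ and $\Gamma$ by
$$
x^\top\Omega x=\sum_tx_t^2-\sum_{0\le i<j\le n}w_{j-i}(x_{i+1}+\dots+x_j)^2,\qquad 
x^\top\Gamma x=\frac1\pi\int_0^\pi\frac{|\hat x|^2}{\sigma}\,dk,
$$
where $\hat x(k)=\sum_tx_te^{itk}$. Extend $x$ by zero and subtract also the terms with $i<0$ or $j>n$. This shows that $x^\top\Omega x\ge\frac1\pi\int_0^\pi\sigma|\hat x|^2dk$. By the Cauchy–Schwarz inequality, $\Omega\ge\Gamma^{-1}$.

Let $\gamma$ and $\gamma_*$ be the centered Gaussian laws under which the $d$ coordinate sequences of $(X_1,\dots,X_n)$ are independent, with covariance $\Omega^{-1}/d$ and $\Gamma/d$ respectively. Since $w_\ell=-2\beta v'(G_\ell)$, the measure $\mathbb Q$ is proportional to $e^{-\mathcal B}\gamma$. The Gibbs variational principle gives
$$
\mathbb E_{\mathbb Q}\mathcal B\le-\log\mathbb E_\gamma e^{-\mathcal B}\le\mathbb E_{\gamma_*}\mathcal B+\frac d2\big(\operatorname{tr}(\Omega\Gamma)-n-\log\det(\Omega\Gamma)\big),
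$$
the last term being the relative entropy of $\gamma_*$ with respect to $\gamma$.

Under $\gamma_*$, the ratio $\|S_j-S_i\|^2/G_{j-i}$ has the law of $\chi^2_d/d$, and $\mathbb E(\chi_d^2/d)^{-p}=1+O(1/d)$ for $d\ge4$. So (4.12) gives $\mathbb E_{\gamma_*}\mathcal B\le Cn$.

We have $\det(\Omega\Gamma)\ge1$. Integrating the definition of $\sigma$ against $dk/(\pi\sigma)$ gives $1=G_1-\sum_\ell w_\ell G_\ell$. As $w_\ell G_\ell\le C\ell^{-2}$,
$$
\operatorname{tr}(\Omega\Gamma)-n=\sum_\ell\min(\ell-1,n)\,w_\ell G_\ell\le C\log n.
$$
Thus $\mathbb E_{\mathbb Q}\mathcal B\le C(n+d\log n)$.

Put $r_{ij}=\|S_j-S_i\|/\sqrt{G_{j-i}}$ and
$$
\Delta=\sum_{a\le i<j\le a+m}\frac{(r_{ij}-1)^2}{(j-i)^2}.
\tag{4.13}
$$
A given pair occurs in this sum with probability at most $2m/n$. By (4.12), $\mathbb E_{\mathbb Q}\Delta\le Cm(1/d+\log n/n)$. Theorem 2.3 follows from Markov's inequality and Lemma A.1.

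For Theorem 2.1, consider the surjection $t\mapsto S_{a+\lfloor mt\rfloor}/(\kappa m^\nu)$ from $\mathbb W_\nu$ onto $\mathbb M_d$. Theorem 2.2 gives $\max_{\ell\le m}|\sqrt{G_\ell}-\kappa\ell^\nu|=o(m^\nu)$. By Theorem 2.3, the largest change of a distance under this map tends to $0$ in probability. That quantity bounds the Gromov–Hausdorff distance. $\square$

## 5. Proofs: Swelling in fixed dimension

Notation introduced in Section 4 is no longer in force. A *chain* is a path with steps of length one. Fix a sufficiently small $\varepsilon>0$ and put
$$
\Lambda=n^{\varepsilon^9}.
$$
Constants may depend on $d,\lambda,\beta,\varepsilon$, but not on $n$ or the chain. We always take $n$ large.

### 5.1. General strategy

A *$k$-modification* of a chain is a chain with steps $O_tX_t$, where the $O_t$ are orthogonal matrices and $O_{t+1}\ne O_t$ for at most $k$ values of $t$. Call $S$ *stable* if, for every $k\ge1$, each of its $k$-modifications has energy at least $H(S)-k\Lambda$.

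**Lemma 5.1.** *The chain is stable with $\mathbb Q$-probability at least $1-e^{-c\Lambda}$.*

*Proof.* Rounding the matrices to an $n^{-3}$-net of the orthogonal group changes the energy by $O(1)$. This leaves at most $n^{Ck}$ transformations $T$, each of which preserves $\mathbb P$. For each of them,
$$
\mathbb Q[H(TS)\le H(S)-t]\le e^{-\beta dt}Z_n^{-1}\,\mathbb E_{\mathbb P}e^{-\beta dH(TS)}=e^{-\beta dt}.
$$
Take $t=k\Lambda-C$ and sum over $T$ and $k$. $\square$

Say that a pair $i<j$ *covers* a time $a$ if $i\le a\le j$. Our main task is the following deterministic estimate.

**Proposition 5.2.** *In a stable chain, the pairs covering any given time have total energy at most $n^{4\varepsilon}$.*

If the estimate fails, we shall straighten some blocks of the chain by reflections. This lowers the energy inside the blocks, but it may bring other points close together. A single random rotation moves a point along a sphere, on which $\|x\|^{-\lambda}$ need not be integrable when $\lambda\ge d-1$. We therefore rotate a bounded number of pieces in each block, arranged so that three rotations act at each relevant scale.

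### 5.2. Unfolding

**Lemma 5.3.** *Let $\delta>0$. By changing signs of coordinates of the steps of $S$, one can obtain a chain $S'$ with the following properties, where $y_t$ is the sum of the coordinates of $S'_t$. For all $i<j$:*

1. *$\|S_j-S_i\|\le\|S_j'-S_i'\|$;*
2. *$-d\delta\le y_j-y_i\le\|S_j'-S_i'\|_1\le y_j-y_i+2d\delta$;*
3. *the pattern of signs changes at most $(y_j-y_i)/\delta+d$ times in $[i,j]$.*

*Proof.* Treat each coordinate $x_0,\dots,x_n$ separately, starting with $t_0=0$. For odd $q$, let $s_q$ be the first time at which $x$ lies at least $\delta$ below its maximum since $t_{q-1}$, and let $t_q$ be a time of that maximum. For even $q$ do the same with $-x$. Stop when $s_q$ does not exist.

The times $t_q$ divide $[0,n]$ into intervals, which we call alternately ascending and descending. By construction, $x$ makes no move of size $\delta$ against the direction of an interval. For $q\ge1$, the value $x_{t_q}$ is extreme over both adjacent intervals, and consecutive such values differ by at least $\delta$.

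Reverse the signs of the increments on the descending intervals, obtaining $x'$. If $i,j$ lie in one interval, then $|x'_j-x'_i|=|x_j-x_i|$ and $x'_j-x'_i>-\delta$. Otherwise $x'_j-x'_i$ is the sum of the absolute increments of $x$ over the parts into which the $t_q$ divide $[i,j]$. The three assertions follow. $\square$

### 5.3. A random modification

Fix $\delta\in[1/(4d),n]$ and a set of at most $P$ times, called *seeds*. Take $S'$ from Lemma 5.3 and extend it to all integer times by steps $e_1$. Property 2 remains valid. The added points carry no energy. Let $\tau(\ell)$ be the first time with $y_t\ge\ell$.

Let $k$ be minimal with $\Lambda^{k-1}\ge n^\varepsilon\delta$. Note that $k\le C$. For $1\le s<4^k$, the *rank* of $s$ is the largest $h$ such that $4^h$ divides $s$. Put
$$
r_s=\Lambda^{\operatorname{rank}(s)},\qquad L=\sum_{s<4^k}r_s,\qquad N=\lceil2L/\delta\rceil.
$$
Then $n^\varepsilon\le L/\delta\le N\le C\Lambda n^\varepsilon$.

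Choose $\theta$ uniformly in $\{1,\dots,N\}$. For each $q\in\mathbb Z$ put $\ell_q=(\theta+qN)\delta$, and define *cut times*
$$
c_0=\tau(\ell_q),\qquad c_s=\min\{t>c_{s-1}:\|S'_t-S'_{c_{s-1}}\|_1\ge r_s\},\quad 1\le s<4^k.
$$
The intervals $[c_{s-1},c_s]$ are the *pieces* of the *block* $[c_0,c_{4^k-1}]$. By property 2,
$$
y_{c_s}=\ell_q+r_1+\dots+r_s+O(\delta).
\tag{5.1}
$$
In particular, different blocks are disjoint. A block is *active* if it contains a seed. Label the active blocks alternately even and odd.

Take independent Haar-distributed orthogonal matrices $O_s^{\rm even}$ and $O_s^{\rm odd}$, $1\le s<4^k$, independent of $\theta$. Define a chain $S''$ as follows. On piece $s$ of an active block, use the steps of $S'$ multiplied by the matrix $O_s$ of that block's parity. Elsewhere keep the steps of $S$. By property 3,
$$
S''\text{ is a }CPN\text{-modification of }S.
\tag{5.2}
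$$

For a pair $i<j$, let $W_{ij}$ be the maximum of $0$ and the numbers $y_t-y_s$, where $[s,t]$ runs over the intersections of $[i,j]$ with active blocks. Let $V''_{ij}$ be the energy of the pair in $S''$.

**Lemma 5.4.** *For all $0\le i<j\le n$,*
$$
\mathbb E[V''_{ij}\mid\theta]\le C\Lambda^\lambda\big(1+\|S_j-S_i\|+W_{ij}\big)^{-\lambda}.
$$

*Proof.* Say that $[i,j]$ *meets* a piece if they share a step. For each active piece met, let $u$ be the displacement of $S'$ over the intersection. Let $z$ be the sum of the unmodified steps in $[i,j]$. Then
$$
S_j''-S_i''=z+\sum Ou,
$$
where each $u$ is multiplied by the matrix of its piece. Put $\Sigma=\|z\|+\sum\|u\|$. By property 1, $\|S_j-S_i\|+W_{ij}\le C\Sigma$. We prove the stronger estimate
$$
\mathbb E[V''_{ij}\mid\theta]\le C\Lambda^\lambda(1+\Sigma)^{-\lambda}.
\tag{5.3}
$$

It suffices to find $r\ge0$ such that:

* **(a)** all terms of $\Sigma$ but one have sum at most $C\Lambda r$;
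* **(b)** either $r\le1$, or, after collecting terms with the same matrix, three different matrices multiply vectors of length at least $cr$.

Indeed, if $\Sigma\ge4C\Lambda r$, then (a) gives $\|S''_j-S''_i\|\ge\Sigma/2$. Otherwise (b) and Lemma B.1 bound the expectation by $C(1+r)^{-\lambda}$. Either way, (5.3) follows.

*Case 1: $[i,j]$ contains $b\ge1$ entire active blocks.* Take $r=bL$. The interval meets at most $b+2$ active blocks, so (a) holds with $z$ as the exception. At least $b/2$ of the entire blocks have the same parity. Consider that parity and the three indices of rank $k-1$. By property 2, each of the three collected vectors has coordinate sum at least $cbL$. This gives (b).

*Case 2: $[i,j]$ contains no entire active block.* It meets at most two active blocks, which have different parities. So all pieces met have different matrices.

If $[i,j]$ lies in one active block, take as the exception a piece of highest rank among those met. Otherwise take $z$. If no other piece is met, put $r=0$. If there are others, let $h$ be their highest rank and put $r=\Lambda^{h-1}$. Then (a) holds.

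Suppose $h\ge1$. Between two distinct multiples of $4^h$ there are at least three integers of rank $h-1$. Apply this between a nonexceptional piece of rank $h$ and the exceptional piece. If the exception is $z$, use instead an end of the block lying in $[i,j]$, indexed by $0$ or $4^k$. We obtain three entire pieces of rank $h-1$ in $[i,j]$, which proves (b). $\square$

### 5.4. Proof of Proposition 5.2

*Step 1: choice of seeds and scale.* Write $D_{ij}=\operatorname{diam}\{S_i,\dots,S_j\}\in[1,n]$. For real $P,R\ge1$ define
$$
\mathcal E(P,R)=\max_{\#\mathcal A\le P}\ \sum\{V_{ij}:\ D_{ij}\ge R,\ (i,j)\text{ covers a time in }\mathcal A\}.
$$
Let $\gamma=\varepsilon^4$. Choose $(P,\rho)$ maximizing $\mathcal E(P,R)R^\gamma P^{\varepsilon-1}$, and put $E=\mathcal E(P,\rho)$. Then $P\le n+1$, $\rho\le n$, and
$$
\mathcal E(P',R')\le(P'/P)^{1-\varepsilon}(\rho/R')^\gamma E\qquad\text{for all }P',R'\ge1.
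\tag{5.4}
$$
If $E\le Pn^{2\varepsilon}$, then $\mathcal E(1,1)\le n^{4\varepsilon}$ and we are done. Suppose therefore that
$$
E>Pn^{2\varepsilon}.
\tag{5.5}
$$
Take as seeds a set attaining $E$. Put
$$
B=n^{\varepsilon^4},\qquad K=n^{\varepsilon^3},\qquad \delta=\max\Big(\frac\rho K,\frac1{4d}\Big),\qquad A=2\Lambda^2B\rho,
$$
and construct $S''$ as in Section 5.3. We have $1\le A/\delta\le2\Lambda^2BK$, so $A=o(L)$.

Call a pair a *target* if it covers a seed and $\rho\le D_{ij}<B\rho$. By (5.4), the targets have total energy $(1-o(1))E$. Call a target *straight* if
$$
y_j-y_i<\Lambda^2(1+\|S_j-S_i\|).
$$
Straight targets satisfy $y_j-y_i<A$.

*Step 2: straight targets have energy $o(E)$.* If $\delta=1/(4d)$, property 2 shows that $y$ increases by at least $1/2$ at each step. There are then at most $CPA^2\le CP\Lambda^4B^2K^2$ straight targets. This is $o(E)$ by (5.5).

Now let $\delta=\rho/K$. Properties 1 and 2 give $D_{ij}\le y_j-y_i+4d\delta$. A straight target thus has $y_j-y_i\ge\rho/2$, and hence
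$$
V_{ij}\le C\Lambda^{2\lambda}\rho^{-\lambda}.
\tag{5.6}
$$
To count these pairs, partition $[0,n]$ into the intervals $I_q=[\tau(q\delta),\tau((q+1)\delta))\cap[0,n]$, and let $m_q=\#I_q$. On $I_q$ we have $|y_t-q\delta|\le d\delta$, so $S(I_q)$ has diameter at most $C\delta$. If $m_q\ge2$, the pairs in $I_q$ covering its middle point have energy at least $cm_q^2\delta^{-\lambda}$.

Let $\mathcal Q$ be the set of $q$ such that $I_q$ contains an endpoint of a straight target. Each such $q$ is within $CA/\delta$ of $y_a/\delta$ for some seed $a$. So $\#\mathcal Q\le CPA/\delta$. By (5.4) and (5.5),
$$
\sum_{q\in\mathcal Q}m_q^2\le\#\mathcal Q+C\delta^\lambda\mathcal E(CPA/\delta,1)\le C\delta^\lambda(A/\delta)n^\gamma E.
$$
The indices of the two endpoints differ by at most $CA/\delta$. Hence there are at most $C(A/\delta)\sum_{\mathcal Q}m_q^2$ straight targets. By (5.6), their energy is at most
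$$
C\Lambda^{2\lambda}K^{-\lambda}(A/\delta)^2n^\gamma E\le C\Lambda^{2\lambda+4}B^2n^\gamma K^{2-\lambda}E=o(E).
$$
Here we used $\lambda>2$ and the smallness of $\varepsilon$.

*Step 3: the decrease of energy.* Call a pair *stretched* if $W_{ij}\ge\Lambda^2(1+\|S_j-S_i\|)$. For a stretched pair, Lemma 5.4 gives $\mathbb E[V''_{ij}\mid\theta]\le V_{ij}/2$.

Let a target that is not straight cover the seed $a$. With probability at least $1/5$, we have $y_a-\ell_q\in[L/4,3L/4]$ for some $q$. Then $a$ lies in block $q$, which is therefore active. If $[i,j]$ is contained in that block, then $W_{ij}\ge y_j-y_i$. Otherwise $W_{ij}\ge L/4-C\delta\ge A$. In both cases the pair is stretched.

By Step 2, the stretched pairs lower the expected energy by at least $(1/10-o(1))E$.

*Step 4: the increase of energy.* Call a pair *cut* if a cut time of an active block lies strictly between $i$ and $j$. By property 1, the energy of an uncut pair does not increase. By Lemma 5.4, every pair satisfies $\mathbb E[V''_{ij}\mid\theta]\le C\Lambda^\lambda V_{ij}$.

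The active blocks have at most $CP$ cut times. So the cut pairs with $D_{ij}\ge B\rho$ contribute at most
$$
C\Lambda^\lambda\mathcal E(CP,B\rho)\le C\Lambda^\lambda B^{-\gamma}E=Cn^{\lambda\varepsilon^9-\varepsilon^8}E=o(E).
$$

It remains to consider pairs that are cut, are not stretched, and have $D_{ij}<B\rho$. They satisfy $W_{ij}<A$, so they contain no entire active block. Consequently $y_i$ or $y_j$ lies within $CA$ of the value of $y$ at a cut time. By (5.1), this happens for a given pair with probability at most $CA/(\delta N)$.

As $\theta$ ranges over its $N$ values, at most $CPN$ cut times of active blocks occur, and every pair under consideration covers one of them. By (5.4), the expected contribution of these pairs is at most
$$
C\Lambda^\lambda\frac A{\delta N}\,\mathcal E(CPN,1)\le C\Lambda^{\lambda+2}BKn^\gamma N^{-\varepsilon}E=o(E),
$$
because $N^\varepsilon\ge n^{\varepsilon^2}$.

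*Step 5: conclusion.* By Steps 3 and 4, some realization satisfies $H(S'')\le H(S)-E/11$. Stability and (5.2) give $E\le CPN\Lambda\le CP\Lambda^2n^\varepsilon$. This contradicts (5.5). $\square$

### 5.5. Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* Suppose that a stable chain visits a ball of radius $r\ge1$ at $m\ge2$ times. At least $m^2/4$ pairs of these times cover their median, and each has energy at least $cr^{-\lambda}$. Proposition 5.2 gives
$$
m\le Cn^{2\varepsilon}r^{\lambda/2}.
\tag{5.7}
$$
Since $\varepsilon$ can be arbitrarily small, the first assertion follows from Lemma 5.1. For the second, take $x=S_i$ and $r=D_{ij}$. $\square$

*Proof of Theorem 3.2.* Dropping the interaction between two parts of a chain gives $Z_{m+n}\le Z_mZ_n$. Hence $\mu=\lim Z_n^{1/n}$ exists and $Z_n\ge\mu^n$.

Consider a chain of length $2n$ whose two halves are stable, with energies $H_1$ and $H_2$. Starting from $c_0=n$, divide the second half into pieces by the exit radii $r_1,r_2,\dots$ of Section 5.3, without unfolding it. The chain ends after a bounded number of pieces. Rotate them by independent Haar matrices.

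Case 2 of Lemma 5.4 applies unchanged and gives (5.3). By Proposition 5.2, the cut pairs within the second half have expected energy at most $C\Lambda^\lambda n^{4\varepsilon}$. For $i<n<j$ we have $\Sigma\ge\|S_i-S_n\|+\|S_j-S_n\|$. Using (5.7) on dyadic balls around $S_n$, we find that these pairs contribute at most $C\Lambda^\lambda n^{4\varepsilon}\log n$.

After rounding as in Lemma 5.1, one of at most $n^C$ fixed transformations preserving $\mathbb P$ therefore produces energy at most $H_1+H_2+n^{5\varepsilon}$. Summing over these transformations and applying Lemma 5.1 to each half,
$$
\tfrac14Z_n^2\le n^C\exp(\beta d\,n^{5\varepsilon})\,Z_{2n}.
$$
Thus $(2n)^{-1}\log Z_{2n}\ge n^{-1}\log Z_n-Cn^{5\varepsilon-1}$. Iteration gives $\log\mu\ge n^{-1}\log Z_n-Cn^{5\varepsilon-1}$, which proves the theorem. $\square$

## Appendix A. A chaining lemma

**Lemma A.1.** *Let $r_{ij}$ and $\Delta$ be as in (4.13), and let $\varepsilon\in(0,1)$. If $|r_{ij}-1|>\varepsilon$ for some $a\le i<j\le a+m$, then $\Delta\ge c\varepsilon^{2+\lambda}$.*

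*Proof.* We may assume $\Delta\le1$. Let $I\subset[a,a+m]$ be an interval of $k$ integers. By Lemma 4.1, the average of $\|S_t-S_s\|^2$ over $I\times I$ is at most $Ck^{2\nu}(1+\Delta)$. So the barycenters of $S$ over $I$ and over either half of $I$ are within distance $Ck^\nu$. Repeated halving gives
$$
\|S_t-S_s\|\le C|t-s|^\nu,\qquad s,t\in[a,a+m].
$$

Let $\ell=j-i$ and $\eta=c_1\varepsilon^{1/\nu}\le1/4$, with $c_1$ small. For integers $i'\in[i,i+\eta\ell]$ and $j'\in[j-\eta\ell,j]$, this bound and (4.11) give
$$
\Big|\|S_{j'}-S_{i'}\|-\sqrt{G_{j'-i'}}\Big|\ge\varepsilon\sqrt{G_\ell}-C(\eta\ell)^\nu\ge c\varepsilon\ell^\nu.
$$
There are at least $(\eta\ell)^2$ such pairs, and each contributes at least $c\varepsilon^2\ell^{-2}$ to $\Delta$. Finally, $2/\nu=\lambda$. $\square$

## Appendix B. Three random rotations

**Lemma B.1.** *Let $d\ge3$ and $0<\lambda<d$. Let $\xi_1,\xi_2,\xi_3$ be independent and uniform on centered spheres of radii at least $r>0$. Then, for every $z\in\mathbb R^d$,*
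$$
\mathbb E\|z+\xi_1+\xi_2+\xi_3\|^{-\lambda}\le C_{d,\lambda}\,r^{-\lambda}.
$$

*Proof.* The characteristic function of each $\xi_i$ is bounded by $C(1+r\|k\|)^{-(d-1)/2}$. Write $\|x\|^{-\lambda}=c\int_0^\infty t^{\lambda/2-1}e^{-t\|x\|^2}dt$ and express the Gaussian as a Fourier integral. After integration in $t$, the expectation is at most
$$
C\int_{\mathbb R^d}\|k\|^{\lambda-d}(1+r\|k\|)^{-3(d-1)/2}\,dk=C'r^{-\lambda}.
$$
The integral converges because $0<\lambda<d\le3(d-1)/2$. $\square$
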